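\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\pN}{\mathsf{N}}
\newcommand{\Var}{\mathsf{Var}}
\newcommand{\Cov}{\mathsf{Cov}}
\newcommand{\KL}[2]{\mathsf{D}_{\mathsf{KL}}(#1\,\|\,#2)}
\newcommand{\md}{\,\mathrm{d}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\title{Sharp dimension-free Kullback-Leibler bounds for linearised latent Gaussian models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Latent Gaussian models with non-linear predictors are often fitted by linearising the predictor. Lindgren et al.\ (2024) derived second order approximations, without error bounds, to the two Kullback-Leibler divergences between the linearised and the true posterior.

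We prove upper and lower bounds for both exact divergences in terms of one computable quantity, the variance of the log-likelihood difference under the linearised posterior. The constants are optimal and do not depend on the dimension. Neither posterior has to be Gaussian or log-concave, and the divergences need not be small. The Hessians of the two log-densities are compared on a convex set, and the mass outside this set enters through an explicit remainder. The proof rests on exact identities for a coupling of the two posteriors.

The bounds extend to the posterior of the hyperparameters. For a transformed random field we find the leading term of both divergences in every dimension, and show that they can tend to infinity while the second order approximations tend to zero.
\end{abstract}

\section{Introduction}

Integrated nested Laplace approximation (INLA; Rue et al., 2009) gives fast Bayesian inference for latent Gaussian models whose predictor is linear. The \textbf{inlabru} package (Bachl et al., 2019; Lindgren et al., 2024) handles a non-linear predictor by replacing it with its tangent at an iteratively chosen point. The output is therefore the posterior of a modified model, and a user needs to know how much the modification matters.

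Theorem~1 of Lindgren et al.\ (2024) addresses this with formulas for the two Kullback-Leibler (K-L) divergences between the linearised posterior $\ol p$ and the true posterior $\wt p$. The formulas are obtained by truncating the log-likelihood difference $\Delta$ after its quadratic term and treating both posteriors as Gaussian. They are not shown to be close to the divergences of the actual posteriors.

In this paper we bound the actual divergences from both sides by multiples of $\sigma^2=\Var_{\ol p}(\Delta)$. In its simplest form the result says that if the Hessian of $-\ln\wt p$ at any point lies between $a\le 1$ and $b\ge1$ times the Hessian of $-\ln \ol p$ at any other point, then
\[
\frac{\sigma^2}{2b}\le\KL{\ol p}{\wt p}\le\frac{\sigma^2}{2a},
\qquad
\frac{\sigma^2}{2b^2}\le\KL{\wt p}{\ol p}\le\frac{\sigma^2}{2a^2}.
\]
The general form needs the comparison only on a convex set that carries most of the mass. Dehaene (2019) proposed $\sigma^2/2$ as a surrogate for the K-L error of a Laplace approximation. Our bounds give the worst-case relative error of this surrogate, and they apply to non-Gaussian approximations as well.

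\subsection{A simple example}

Let $u$ be a Gaussian Markov random field on $d$ sites, observed through a smooth increasing function as $y_i\sim\pN(\phi(u_i),\tau^{-1})$, and let $u_*$ be the final linearisation point. Under the conditions of Section~\ref{sec:field}, both divergences equal
\begin{equation}\label{eq:field}
\frac{15}{8\tau}\sum_{i=1}^d\frac{\phi''(u_{*i})^2}{\phi'(u_{*i})^4}+\mathcal{O}(d\tau^{-4/3}),
\end{equation}
with no restriction on $d$. The second order formulas are $\mathcal{O}(d\tau^{-2})$. If $\phi''$ stays away from zero at a fixed proportion of the sites and $\tau\ll d\ll\tau^2$, those formulas tend to zero although both divergences tend to infinity. A rigorous version of the earlier theorem therefore needs a different leading term.

Section~\ref{sec:accuracy} sets out the model and the bounds, and Section~\ref{sec:examples} applies them to three classes of models. Section~\ref{sec:discussion} compares the results with earlier work and lists their limitations. The longer proofs are in the Supplementary Information.

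\section{Accuracy of the linearisation}\label{sec:accuracy}

\subsection{The linearised model}\label{sec:model}

Until Section~\ref{sec:hyper} we fix the data $y$ and the hyperparameters $\theta$. The latent vector $u\in\R^d$ has a Gaussian prior with precision $Q$, and the likelihood depends on it through a predictor $\wt\eta(u)$. The linearisation at $u_*$ is $\ol\eta(u)=\wt\eta(u_*)+B(u-u_*)$, where $B$ is the Jacobian at $u_*$. We write the two posterior densities as $\ol p=e^{-V_0}$ and $\wt p=e^{-V_1}$, and set
\[
\Delta(u)=\ln p(y|\wt\eta(u),\theta)-\ln p(y|\ol\eta(u),\theta),\qquad \sigma^2=\Var_{\ol p}(\Delta).
\]
The variance can be estimated from samples of $\ol p$, without derivatives or normalising constants. Since $\Delta$ equals $V_0-V_1$ up to a constant,
\begin{equation}\label{eq:cgf}
\KL{\ol p}{\wt p}=\ln\E_{\ol p}\exp(\Delta-\E_{\ol p}\Delta).
\end{equation}
We call $u_*$ a \emph{fixed point} if $\nabla V_0(u_*)=0$, or equivalently $\nabla V_1(u_*)=0$. This is not assumed unless stated.

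Throughout, we assume that $V_0$ and $V_1$ are twice continuously differentiable, that each density is bounded by a multiple of a Gaussian density, and that
\[
M=\|\Psi\|_{L^2(\ol p)}+\|\Psi\|_{L^2(\wt p)}<\infty,
\]
where
\[
\Psi(x)=1+|x|^4+\|\nabla^2V_0(x)\|^2+\sum_{j=0,1}\left\{|V_j(x)-V_j(0)|^2+|\nabla V_j(x)|^2\right\}.
\]
Here $x$ is any convenient affine coordinate for $u$, and $\|\cdot\|$ is the operator norm. The choice of coordinates affects $M$, but not $\sigma^2$ or the divergences. The Gaussian bound holds whenever the prior is proper and the likelihood is bounded.

\subsection{Bounds on the divergences}

For $0<a\le1\le b$, define
\begin{equation}\label{eq:beta}
\beta=\beta(a,b)=\sup\frac{\left|\int_0^1P(s)\nu\md s\right|^2}{2\int_0^1s\,\nu^\top P(s)\nu\md s},
\end{equation}
where the supremum is over unit vectors $\nu$ and continuous paths of symmetric matrices with $aI\preceq P(s)\preceq bI$, in any dimension. We show in Supplement~\ref{sec:optimal} that
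\begin{equation}\label{eq:betabound}
b\le\beta\le b+\frac{(b-a)^2}{4a}.
\end{equation}

\begin{theorem}\label{thm:main}
Let $\ol p$ and $\wt p$ be any two densities that satisfy the assumptions of Section~\ref{sec:model}, and let $\sigma^2=\Var_{\ol p}(V_0-V_1)$. Suppose that $K\subseteq\R^d$ is convex, that $0<a\le1\le b$, and that
\begin{equation}\label{eq:hess}
\nabla^2V_0(x)\succeq I,\qquad
a\nabla^2V_0(x)\preceq\nabla^2V_1(x')\preceq b\nabla^2V_0(x)\qquad\text{for all }x,x'\in K.
\end{equation}
Put $\delta=\ol p(K^c)+\wt p(K^c)$ and $R=cM\sqrt\delta$, where $c$ is a universal constant. Then
\begin{gather}
\frac{\sigma^2}{2\beta}-R\le\KL{\ol p}{\wt p}\le\frac{\sigma^2}{2a}+R,\label{eq:main1}\\
\frac{\KL{\ol p}{\wt p}}{b}-R\le\KL{\wt p}{\ol p}\le\frac{\KL{\ol p}{\wt p}+R}{a}.\label{eq:main2}
\end{gather}
If $K=\R^d$, then $R=0$ and $\beta$ can be replaced by $b$.
\end{theorem}

The first condition in \eqref{eq:hess} fixes the scale of the coordinates in which $M$ is measured. When $K=\R^d$, both Hessians are bounded above and below, so the tail and moment assumptions hold automatically. The next result shows that the form of the bounds cannot be improved.

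\begin{proposition}\label{prop:optimal}
Let $0<a\le1\le b$ with $a<b$.
\begin{enumerate}
\item[(i)] For $K=\R^d$, none of the four constants can be improved, even for a linearised model with one latent variable and Gaussian observations.
\item[(ii)] For general $K$, the constant $\beta$ cannot be decreased, and $\beta>b$.
\item[(iii)] The theorem is false if $\wt p(K^c)$ is omitted from $\delta$, even at a fixed point.
\end{enumerate}
\end{proposition}

\subsection{Weakly non-linear predictors}

Condition \eqref{eq:hess} compares Hessians at different points. If $\ol p$ is far from Gaussian, as it may be for binary data, then $a$ and $b$ cannot both be close to one, however weak the non-linearity. The approximation $\sigma^2/2$ is still accurate when it is small.

\begin{corollary}\label{cor:weak}
Suppose that $I\preceq\nabla^2V_0\preceq\kappa I$ and $\|\nabla^2\Delta\|\le\epsilon$ on $\R^d$, and that $\omega=\max(2\epsilon,\sqrt\kappa\,\sigma)$ lies in $(0,1]$. Then
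\[
\left|\KL{\ol p}{\wt p}-\sigma^2/2\right|\le5\kappa\omega\sigma^2 .
\]
\end{corollary}

\begin{proof}
Take expectations under $\ol p$, and let $F=\Delta-\E\Delta$. For $|s|\le1/\omega$, the potential $V_0-s\Delta$ satisfies \eqref{eq:hess} on $\R^d$ with $a=1/(2\kappa)$ and $b=\kappa+1/2$. By Theorem~\ref{thm:main} and \eqref{eq:cgf}, $\ln\E e^{sF}\le\kappa s^2\sigma^2\le1$. Hence $\E\cosh(F/\omega)-1\le2\kappa\sigma^2/\omega^2$. Comparing power series gives
\[
|e^F-1-F-F^2/2|\le\omega^3\left(e^{|F|/\omega}-1-|F|/\omega\right)\le2\omega^3\{\cosh(F/\omega)-1\}.
\]
With $k=\KL{\ol p}{\wt p}$, it follows that $|e^k-1-\sigma^2/2|\le4\kappa\omega\sigma^2$. Finally $k\le\kappa\sigma^2\le\omega^2$, so $0\le e^k-1-k\le k^2\le\kappa\omega\sigma^2$.
\end{proof}

\subsection{The full posterior}\label{sec:hyper}

Lindgren et al.\ (2024) work at the mode of $\theta$ and leave the divergence between the full posteriors open. The conditional bounds also control the divergence of the linearised full posterior from the true one.

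\begin{corollary}
Suppose that Theorem~\ref{thm:main} applies for each $\theta$, with measurable lower and upper bounds $k_-(\theta)$ and $k_+(\theta)$ in \eqref{eq:main1}. Let $\Delta$ be integrable under $\ol p(u,\theta|y)$, and let $\mu(\theta)=\E_{\ol p}(\Delta|\theta)$. Then
\[
\mu(\theta)+k_-(\theta)\le\ln\frac{\wt p(y|\theta)}{\ol p(y|\theta)}\le\mu(\theta)+k_+(\theta)
\]
and, with expectations under $\ol p(\theta|y)$,
\[
\ln\E e^{\mu-\E\mu+k_-}\le\KL{\ol p(u,\theta|y)}{\wt p(u,\theta|y)}\le\ln\E e^{\mu-\E\mu+k_+}.
\]
\end{corollary}

\begin{proof}
Let $k(\theta)$ be the conditional divergence. By \eqref{eq:cgf}, $\wt p(y|\theta)/\ol p(y|\theta)=\E_{\ol p}(e^\Delta|\theta)=e^{\mu(\theta)+k(\theta)}$. The same identity for the joint posteriors shows that their divergence is $\ln\E e^{\mu+k}-\E\mu$.
\end{proof}

Variation in $\mu(\theta)$ can thus distort the hyperparameter posterior even when every conditional divergence is small.

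\section{Examples}\label{sec:examples}

\subsection{Transformed linear predictors}

Let the observations be conditionally independent with log-likelihoods $\ell_i$, and let $\wt\eta_i(u)=\phi_i(A_iu)$, where $A_i$ is a row of a design matrix. Write $\ol\phi_i$ for the tangent of $\phi_i$ at $A_iu_*$, and put $c_{0i}=-(\ell_i\circ\ol\phi_i)''$ and $c_{1i}=-(\ell_i\circ\phi_i)''$. Then
\[
\nabla^2V_j(u)=Q+\sum_ic_{ji}(A_iu)A_i^\top A_i.
\]
Suppose that $0\le a\,c_{0i}(t)\le c_{1i}(t')\le b\,c_{0i}(t)$ for all $t,t'$ in an interval $J_i$. Then \eqref{eq:hess} holds, in the coordinates $Q^{1/2}u$, on the set where $A_iu\in J_i$ for all $i$. So $a$ and $b$ can be read off from scalar inequalities, whatever the prior precision and the design.

\subsection{Large samples}

At a fixed point with $\ol Q=\nabla^2V_0(u_*)$ positive definite, let $x=\ol Q^{1/2}(u-u_*)$. If both Hessians are within $\epsilon<1$ of $I$ on $K$, then after rescaling we can take $a=1/b=(1-\epsilon)/(1+\epsilon)$. Consider the usual scaling for $n$ observations, in which $G=\nabla^2\Delta(0)$ has norm $\mathcal{O}(\sqrt{d/n})$ and the third derivatives of $V_j$ have operator norm $\mathcal{O}(n^{-1/2})$. On a ball with radius of order $\sqrt{d+\ln n}$ we then have $\epsilon=\mathcal{O}(\sqrt{(d+\ln n)/n})$. Apart from the tail term $R$, both divergences are $\{1+o(1)\}\sigma^2/2$ in the whole range $d=o(n)$.

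The difference from the second order formulas is easiest to see for Gaussian observations, where $\ol p=\pN(0,I)$ in these coordinates. With $\mathsf T=\nabla^3\Delta(0)$, a Hermite expansion of the cubic Taylor polynomial $\Delta_3$ of $\Delta$ gives
\[
\frac12\Var_{\ol p}(\Delta_3)=\frac14\|G\|_F^2+\frac1{12}\|\mathsf T\|_F^2+\frac18\sum_k\Big(\sum_j\mathsf T_{jjk}\Big)^2 .
\]
For small $G$, the formulas of Lindgren et al.\ (2024) reduce to the first term. The matrix $G$ vanishes with the residuals. The tensor $\mathsf T$ contains products of first and second derivatives of the predictor, and in general it does not.

\subsection{A transformed random field}\label{sec:field}

\begin{proposition}\label{prop:field}
Let $u\sim\pN(0,Q^{-1})$ and, independently given $u$, let $y_i\sim\pN(\phi(u_i),\tau^{-1})$ for $i=1,\dots,d$. Suppose that $\phi\in C^3$, that $1/L\le\phi'\le L$, and that $|\phi(0)|$, $|\phi''|$, $|\phi'''|$, $|y_i|$ and $\sum_j|Q_{ij}|$ are all at most $L$. Let $u_*$ be a fixed point. For $\tau\ge\tau_0(L)$ and every $d$, each of $\KL{\ol p}{\wt p}$, $\KL{\wt p}{\ol p}$ and $\sigma^2/2$ is given by \eqref{eq:field}. Both expressions in Theorem~1 of Lindgren et al.\ (2024) are $\mathcal{O}(d\tau^{-2})$. The implied constants depend only on $L$.
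\end{proposition}

\section{Discussion}\label{sec:discussion}

\subsection{Other methods for assessing accuracy}

Suen et al.\ (2025) apply the second order formulas to aggregated point process data and attach a remainder $\mathcal{O}(\E\|u-u_*\|^3)$ with an unspecified constant. Proposition~\ref{prop:field} shows that the terms discarded in such an expansion can dominate those that are kept.

The closest rigorous results concern the Laplace approximation. Dehaene (2019) bounds the difference between the divergence and $\sigma^2/2$ when the log-density ratio is bounded, and gives dimension-dependent estimates for log-concave posteriors. Kasprzak et al.\ (2025) and Katsevich and Spokoiny (2025) give upper bounds on the total variation error that are small when the square of an effective dimension is small compared with $n$. Katsevich (2023) identifies the leading term of that error when $d^2\ll n$. Katsevich and Katsevich (2026) expand log normalising constants with additive error $\mathcal{O}(d^{L+1}/n^L)$, using $2L+2$ derivatives. Theorem~\ref{thm:main} does not provide higher order corrections. It controls the relative error from both sides with optimal constants, uses two derivatives, and allows a non-Gaussian approximation and any convex region.

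For Gaussian $\ol p$ and $K=\R^d$, the upper bound in \eqref{eq:main1} strengthens the logarithmic Sobolev inequality, which has $\E_{\ol p}|\nabla\Delta|^2$, in standardised coordinates, in place of the smaller $\sigma^2$. In this Gaussian setting, the upper bound with $a=1$ and the lower bound with $b=1$ follow from Chen (2023), who built on Paouris and Valettas (2018).

Our proof uses the stochastic localisation of Eldan (2013), in the filtering form of El Alaoui and Montanari (2022). Driving such processes with shared noise appears in Eldan et al.\ (2020) and Alberts et al.\ (2025). Related entropy identities with a Gaussian reference measure are in Lehec (2013) and Eldan and Ledoux (2019), and Cordero-Erausquin (2002) uses a similar decomposition for optimal transport. What we need beyond these is that a single quadratic term serves for both divergences and for the variance, for an arbitrary pair of densities. The gap between $\beta$ and $b$ reflects the finding of Drori (2020) that smooth convex functions on a subset obey weaker inequalities than those on the whole space.

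\subsection{Limitations and future work}

The remainder requires a bound on $\wt p(K^c)$. By Proposition~\ref{prop:optimal}(iii), this has to come from global knowledge of the model. The optimality statements refer to the class covered by Theorem~\ref{thm:main}, and we have not determined the best constants when $u_*$ must be a fixed point. Finally, $\ol p$ is the exact posterior of the linearised model, so the error that INLA makes in fitting that model is not included.

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Alberts, T., Xu, Y. and Ye, Q. (2025). Joint stochastic localization and applications. arXiv preprint.

Bachl, F. E., Lindgren, F., Borchers, D. L. and Illian, J. B. (2019). inlabru: an R package for Bayesian spatial modelling from ecological survey data. \emph{Methods Ecol. Evol.} 10.

Brascamp, H. J. and Lieb, E. H. (1976). On extensions of the Brunn-Minkowski and Pr\'ekopa-Leindler theorems. \emph{J. Funct. Anal.} 22.

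Chen, W.-K. (2023). A Gaussian convexity for logarithmic moment generating functions with applications in spin glasses. arXiv:2311.08351.

Cordero-Erausquin, D. (2002). Some applications of mass transport to Gaussian-type inequalities. \emph{Arch. Ration. Mech. Anal.} 161.

Dehaene, G. (2019). A deterministic and computable Bernstein-von Mises theorem. arXiv:1904.02505.

Drori, Y. (2020). On the properties of convex functions over open sets. \emph{J. Convex Anal.} 27.

El Alaoui, A. and Montanari, A. (2022). An information-theoretic view of stochastic localization. \emph{IEEE Trans. Inform. Theory} 68.

Eldan, R. (2013). Thin shell implies spectral gap up to polylog via a stochastic localization scheme. \emph{Geom. Funct. Anal.} 23.

Eldan, R. and Ledoux, M. (2019). A dimension-free reverse logarithmic Sobolev inequality for low-complexity functions in Gaussian space. arXiv:1903.07093.

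Eldan, R., Mikulincer, D. and Zhai, A. (2020). The CLT in high dimensions: quantitative bounds via martingale embedding. \emph{Ann. Probab.} 48.

Guo, D., Shamai, S. and Verd\'u, S. (2005). Mutual information and minimum mean-square error in Gaussian channels. \emph{IEEE Trans. Inform. Theory} 51.

Kasprzak, M. J., Giordano, R. and Broderick, T. (2025). How good is your Laplace approximation of the Bayesian posterior? \emph{J. Mach. Learn. Res.} 26.

Katsevich, A. (2023). The Laplace approximation accuracy in high dimensions: a refined analysis and new skew adjustment. arXiv preprint.

Katsevich, A. and Katsevich, A. (2026). High-dimensional Laplace asymptotics up to the concentration threshold. arXiv:2602.23151.

Katsevich, A. and Spokoiny, V. (2025). A unified theory of the high-dimensional Laplace approximation with application to Bayesian inverse problems. arXiv:2509.07952.

Lehec, J. (2013). Representation formula for the entropy and functional inequalities. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 49.

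Lindgren, F., Bachl, F., Illian, J., Suen, M. H., Rue, H. and Seaton, A. E. (2024). inlabru: software for fitting latent Gaussian models with non-linear predictors. arXiv:2407.00791.

Paouris, G. and Valettas, P. (2018). A Gaussian small deviation inequality for convex functions. \emph{Ann. Probab.} 46.

Rue, H., Martino, S. and Chopin, N. (2009). Approximate Bayesian inference for latent Gaussian models by using integrated nested Laplace approximations. \emph{J. R. Stat. Soc. B} 71.

Suen, M. H., Naylor, M. and Lindgren, F. (2025). Coherent disaggregation and uncertainty quantification for spatially misaligned data. arXiv:2502.10584.
\par\endgroup

\appendix
\section*{Supplementary Information}

\section{A coupling of the two posteriors}

Write $D_j(x,x')=V_j(x)-V_j(x')-\nabla V_j(x')^\top(x-x')$ for the Bregman divergence of $V_j$. The following result does not use condition \eqref{eq:hess}.

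\begin{theorem}\label{thm:coupling}
Under the assumptions of Section~\ref{sec:model}, there are jointly distributed $X_0\sim\ol p$ and $X_1\sim\wt p$, and a number $\mathcal E\in[0,\infty)$, with the following properties. Let
\[
Z=X_1-X_0,\quad H=\nabla^2V_0(X_0),\quad\xi=\nabla V_1(X_1)-\nabla V_1(X_0),\quad S=\mathcal E+\E(Z^\top HZ).
\]
\begin{enumerate}
\item[(a)] $\KL{\ol p}{\wt p}=\mathcal E/2+\E D_1(X_0,X_1)$.
\item[(b)] $\KL{\wt p}{\ol p}=\mathcal E/2+\E D_0(X_1,X_0)$.
\item[(c)] $S\ge0$ and $\mathcal E+\E(\xi^\top Z)\le\sigma\sqrt S$.
\item[(d)] If $\nabla^2V_0\succeq\alpha I$ everywhere for some $\alpha>0$, then $\sigma^2\le\mathcal E+\E(\xi^\top H^{-1}\xi)$.
\end{enumerate}
\end{theorem}

\subsection{Proof of Theorem \ref{thm:coupling}}

\begin{proof}
\emph{Construction.} For $t\ge0$ and $\lambda\in\R^d$, let $p_j^{t,\lambda}(x)\propto\exp\{\lambda^\top x-t|x|^2/2-V_j(x)\}$. Its mean $m_j(t,\lambda)$ is a smooth function, because of the Gaussian tails. If $X\sim e^{-V_j}$ and $W'$ is an independent Brownian motion, then the conditional law of $X$ given the path of $Y(s)=sX+W'_s$ up to time $t$ is $p_j^{t,Y(t)}$. By the innovations theorem, $Y$ is a weak solution of
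\[
\mathrm dY_j=m_j(t,Y_j)\md t+\mathrm dW,\qquad Y_j(0)=0
\]
(see El Alaoui and Montanari, 2022). The drift is locally Lipschitz, so pathwise uniqueness holds, and the solution is strong by the Yamada-Watanabe theorem.

We solve both equations with the same Brownian motion $W$ and set $X_j=\lim_{t\to\infty}Y_j(t)/t$. The processes $W$, $Y_0$ and $Y_1$ generate the same filtration. Write $\E_t$ and $\Cov_t$ for conditioning on it at time $t$. Then $X_j\sim e^{-V_j}$, its conditional law is $p_j^{t,Y_j(t)}$, and for square integrable $f$ we have the filtering equation
\begin{equation}\label{eq:filter}
\mathrm d\,\E_tf(X_j)=\Cov_t(f(X_j),X_j)\md W.
\end{equation}
Let $C_j=\Cov_t(X_j,X_j)$ and $w_t=\Cov_t(X_0,\Delta(X_0))$. By \eqref{eq:filter}, It\^o's isometry and the product rule,
\begin{equation}\label{eq:drifts}
\sigma^2=\int_0^\infty\E|w_t|^2\md t,\qquad
\mathrm dC_j=-C_j^2\md t+\mathrm d\mathcal M_j,\qquad
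\mathrm dw=-C_0w\md t+\mathrm d\mathcal M,
\end{equation}
with local martingales $\mathcal M_j$ and $\mathcal M$. The vectors $X_j$ have all moments, and $\Delta(X_0)\in L^4$. By Doob's inequality, the suprema over bounded time intervals of $C_j$ and $\mathcal M_j$ have all moments, and those of $w$ and $\mathcal M$ are in $L^3$.

\medskip
\emph{Parts (a) and (b).} Put $z_t=\E_tZ$ and $\Gamma=C_1-C_0$, so that $\mathrm dz=\Gamma\md W$. The score of the conditional law has mean zero, which gives $\E_t\nabla V_j(X_j)=Y_j(t)-t\,\E_tX_j$. Differentiating and letting $t\to\infty$, we obtain, in $L^2$,
\begin{equation}\label{eq:score}
\nabla V_j(X_j)=\int_0^\infty(I-tC_j)\md W,\qquad
N:=\nabla V_0(X_0)-\nabla V_1(X_1)=\int_0^\infty t\,\Gamma\md W .
\end{equation}
We define $\mathcal E=\E(N^\top Z)$. By It\^o's isometry and Fubini's theorem,
\begin{equation}\label{eq:energy}
\mathcal E=\int_0^\infty t\,\E\|\Gamma\|_F^2\md t=\int_0^\infty\E|Z-z_t|^2\md t\ \ge0 .
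\end{equation}
Let $\gamma(t)=\E\tr\Gamma(t)$. By \eqref{eq:drifts}, $\gamma'=-\E\tr\{(C_0+C_1)\Gamma\}$. Hence \eqref{eq:score} gives
\begin{equation}\label{eq:sum}
\E\left[\{\nabla V_0(X_0)+\nabla V_1(X_1)\}^\top Z\right]
=\lim_{T\to\infty}\int_0^T(2\gamma+t\gamma')\md t
=\lim_{T\to\infty}\Big\{T\gamma(T)+\int_0^T\gamma\md t\Big\}.
\end{equation}
Since $\int_0^\infty t^2\gamma^2\md t\le d\,\E|N|^2<\infty$, the term $T\gamma(T)$ tends to zero along a sequence.

Let $h$ denote differential entropy and $h_j=h(X_j)=\E V_j(X_j)$. The relation between mutual information and mean square error (Guo et al., 2005) states that
\[
\frac12\int_0^T\E\tr C_j\md t=h(X_j+T^{-1/2}W_1')-\frac d2\ln\frac{2\pi e}{T},
\]
with $W'_1$ an independent standard Gaussian vector. By de Bruijn's identity, the entropy on the right lies between $h_j$ and $h_j+\E|\nabla V_j(X_j)|^2/(2T)$. So \eqref{eq:sum} equals $2(h_1-h_0)$. Together with the definition of $\mathcal E$, this yields
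\[
\E\{\nabla V_1(X_1)^\top Z\}=h_1-h_0-\mathcal E/2,\qquad
\E\{\nabla V_0(X_0)^\top Z\}=h_1-h_0+\mathcal E/2 .
\]
Substituting these, $\E V_1(X_0)=\KL{\ol p}{\wt p}+h_0$ and $\E V_0(X_1)=\KL{\wt p}{\ol p}+h_1$ into the definition of $D_j$ proves (a) and (b).

\medskip
\emph{Two identities for the variance.} Let $\zeta$ be a continuous adapted process with $\sup_{t\le T}|\zeta_t|\in L^3$, and put
\[
U_t=\int_0^t\zeta_s\md s,\qquad\ol\zeta_T=U_T/T,\qquad v=\zeta-C_0U,\qquad H_T=TI-T^2C_0(T).
\]
By \eqref{eq:drifts}, $w^\top U$ has drift $w^\top v$ and $U^\top C_0U$ has drift $|\zeta|^2-|v|^2$. The moment bounds above and the Burkholder-Davis-Gundy inequality show that the stochastic integrals have mean zero. Therefore
\begin{align}
\int_0^T\E(w^\top v)\md t&=\E(Tw_T^\top\ol\zeta_T),\label{eq:linear}\\
\int_0^T\E|v|^2\md t&=\int_0^T\E|\zeta_t-\ol\zeta_T|^2\md t+\E(\ol\zeta_T^\top H_T\ol\zeta_T).\label{eq:quadratic}
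\end{align}
Integration by parts under the conditional law gives $\Cov_T(\nabla V_0+TX_0,f)=\E_T\nabla f$, with all functions evaluated at $X_0$. Taking for $f$ the function $\Delta$ and the coordinates of $x$ and of $\nabla V_0$, we find
\[
Tw_T=\E_T\nabla\Delta-\Cov_T(\nabla V_0,\Delta),\qquad H_T=\E_TH-\Cov_T(\nabla V_0,\nabla V_0).
\]
All these functions are in $L^4$. By martingale convergence, as $T\to\infty$,
\begin{equation}\label{eq:limits}
Tw_T\to\nabla\Delta(X_0)=N+\xi\qquad\text{and}\qquad H_T\to H\qquad\text{in }L^2 .
\end{equation}

\medskip
\emph{Part (c).} Take $\zeta=z$, so that $\ol\zeta_T\to Z$ in $L^4$. The time average minimises the integrated squared deviation. The first term on the right of \eqref{eq:quadratic} is thus at most $\int_0^T\E|z_t-Z|^2\md t\le\mathcal E$, and $0\le\limsup_T\int_0^T\E|v|^2\md t\le S$. By \eqref{eq:limits}, the right side of \eqref{eq:linear} tends to $\mathcal E+\E(\xi^\top Z)$. The Cauchy-Schwarz inequality on the left side gives (c).

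\medskip
\emph{Part (d).} A density whose potential has Hessian at least $qI$ has covariance at most $I/q$ (Brascamp and Lieb, 1976). Hence $C_0(t)\preceq I/(t+\alpha)$ and $H_T\succeq T\alpha I/(T+\alpha)$. Let $U$ solve $\dot U=C_0U+w$ with $U_0=0$, and take $\zeta=\dot U$, so that $v=w$. The moment condition on $\zeta$ holds by Gronwall's inequality. Both \eqref{eq:linear} and \eqref{eq:quadratic} now equal $\sigma_T^2=\int_0^T\E|w|^2\md t$. In particular $\ol\zeta_T$ is bounded in $L^2$ for $T\ge1$, so \eqref{eq:limits} gives
\[
\sigma_T^2=\E(N^\top\ol\zeta_T)+\E(\xi^\top\ol\zeta_T)+o(1).
\]
From \eqref{eq:score}, $\E_TN=\int_0^T(z_T-z_t)\md t$. Since $z$ is a martingale and $\zeta$ is adapted,
\[
\E(N^\top\ol\zeta_T)=\int_0^T\E\{(z_T-z_t)^\top(\ol\zeta_T-\zeta_t)\}\md t .
\]
By \eqref{eq:energy}, $\int_0^T\E|z_T-z_t|^2\md t\le\mathcal E$. The Cauchy-Schwarz inequality and \eqref{eq:quadratic} therefore give
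\[
\sigma_T^2\le\sigma_T\{\mathcal E+\E(\xi^\top H_T^{-1}\xi)\}^{1/2}+o(1).
\]
The matrices $H_T^{-1}$ are uniformly bounded for $T\ge1$ and converge to $H^{-1}$ in probability. Dominated convergence proves (d).
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\begin{proof}
In this proof $\mathcal{O}(\cdot)$ hides only universal constants. Use the coupling of Theorem~\ref{thm:coupling}, and let $\mathcal G$ be the event that $X_0$ and $X_1$ both lie in $K$. Its complement has probability at most $\delta$. Each of $|D_j(X_0,X_1)|$, $|D_j(X_1,X_0)|$, $|Z^\top HZ|$ and $|\xi|^2$ is at most $2\Psi(X_0)+2\Psi(X_1)$. By the Cauchy-Schwarz inequality, their expectations over $\mathcal G^c$ are at most $2M\sqrt\delta$.

Taylor's formula reads
\begin{equation}\label{eq:taylor}
D_j(x,x+z)=\int_0^1s\,z^\top\nabla^2V_j(x+sz)z\md s.
\end{equation}
On $\mathcal G$ the segment from $X_0$ to $X_1$ lies in $K$, so \eqref{eq:hess} gives
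\[
aD_0(X_1,X_0)\le D_1(X_0,X_1)\le bD_0(X_1,X_0),\qquad D_1(X_1,X_0)\ge\frac a2Z^\top HZ .
\]
Since $\mathcal E\ge0$ and $a\le1\le b$, the first pair of inequalities and parts (a) and (b) prove \eqref{eq:main2}. Next, $D_1(X_0,X_1)+D_1(X_1,X_0)=\xi^\top Z$, so parts (a) and (c) give
\[
\KL{\ol p}{\wt p}=\mathcal E+\E(\xi^\top Z)-\frac{\mathcal E}2-\E D_1(X_1,X_0)
\le\sigma\sqrt S-\frac a2S+\mathcal{O}(M\sqrt\delta).
\]
Maximising over $S\ge0$ proves the upper bound in \eqref{eq:main1}.

For the lower bound, first let $K=\R^d$. The function $f=D_1(\cdot,X_1)$ is non-negative, has Hessian at most $bH$, and has gradient $-\xi$ at $X_0$. Hence
\[
0\le f(X_0+b^{-1}H^{-1}\xi)\le D_1(X_0,X_1)-\frac1{2b}\xi^\top H^{-1}\xi,
\]
and parts (a) and (d) give $\sigma^2\le2b\,\KL{\ol p}{\wt p}$.

Now let $K\ne\R^d$, so that $\delta>0$. We may assume $\delta<1/4$, since otherwise the claim follows from $\sigma^2\le2M$. For $x,x'\in K$, put $H_x=\nabla^2V_0(x)$ and apply \eqref{eq:beta} with $P(s)=H_x^{-1/2}\nabla^2V_1(x+s(x'-x))H_x^{-1/2}$ and $\nu$ parallel to $H_x^{1/2}(x'-x)$. By \eqref{eq:taylor},
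\begin{equation}\label{eq:coco}
\left|H_x^{-1/2}\{\nabla V_1(x')-\nabla V_1(x)\}\right|^2\le2\beta D_1(x,x').
\end{equation}
As $V_0$ need not be convex outside $K$, we restrict $\ol p$ before using part (d). Choose a bounded open polytope $K'=\{l_1>0,\dots,l_m>0\}$, with affine $l_k$, whose closure lies in $K$ and which has $\ol p(K')\ge1-2\delta$. Let
\[
p_\varepsilon\propto\ol p\,\exp\Big(-\varepsilon\sum_k1/l_k\Big)\mathbf 1_{K'} .
\]
The proofs of (a) and (d) apply unchanged to the pair $(p_\varepsilon,\wt p)$. They evaluate the first potential only at $X_0\in K'$, where it and its derivatives have all moments. No boundary terms arise in the integrations by parts, because $p_\varepsilon$ vanishes to infinite order on $\partial K'$.

The added barrier is convex, so the new Hessian at $x\in K'$ is at least $H_x\succeq I$. Also $p_\varepsilon\le3\ol p$ for small $\varepsilon$. We bound $\xi^\top H^{-1}\xi$ by \eqref{eq:coco} when $X_1\in K$ and by $|\xi|^2$ otherwise. Since $\beta\ge1$, parts (a) and (d) give
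\[
\frac1{2\beta}\Var_{p_\varepsilon}\Big(\Delta+\varepsilon\sum_k1/l_k\Big)\le\KL{p_\varepsilon}{\wt p}+\mathcal{O}(M\sqrt\delta).
\]
Let $\varepsilon\to0$. The functions $te^{-t}$ and $t^2e^{-t}$ are bounded on $[0,\infty)$, so dominated convergence gives
\begin{equation}\label{eq:restricted}
\frac1{2\beta}\Var_{p'}(\Delta)\le\KL{p'}{\wt p}+\mathcal{O}(M\sqrt\delta),\qquad p'=\ol p(\,\cdot\,|K').
\end{equation}
Finally, subtract a constant so that $\Delta(0)=0$, and let $\mu'=\E_{p'}\Delta$. Then $\Delta^2\le2\Psi$ and $\mu'^2\le4M$, and
\begin{align*}
\sigma^2&\le\Var_{p'}(\Delta)+\E_{\ol p}\{(\Delta-\mu')^2\mathbf 1_{K'^c}\},\\
\KL{p'}{\wt p}&=\KL{\ol p}{\wt p}-\ln\ol p(K')+\E_{\ol p}\{(\Delta-\mu')\mathbf 1_{K'^c}\}.
\end{align*}
The three correction terms are $\mathcal{O}(M\sqrt\delta)$, so \eqref{eq:restricted} proves the lower bound in \eqref{eq:main1}.
\end{proof}

\section{Optimality of the constants}\label{sec:optimal}

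We first verify \eqref{eq:betabound}. The path $P=bI$ gives $\beta\ge b$. For any admissible path, put $g(s)=\nu^\top P(s)\nu$ and $m=\int_0^1g\md s$. Since $0\le g\le b$, we have $2\int_0^1sg\md s\ge m^2/b$. The matrix $\ol P=\int_0^1P\md s$ satisfies $(\ol P-aI)(bI-\ol P)\succeq0$, so
\[
|\ol P\nu|^2\le(a+b)m-ab\le\frac{(a+b)^2}{4ab}m^2.
\]
Thus $\beta\le(a+b)^2/(4a)$, which is the upper bound in \eqref{eq:betabound}.

\subsection{Proof of Proposition \ref{prop:optimal}}

\begin{proof}
(i) Let $u\sim\pN(0,1)$, let $y|u\sim\pN(\wt\eta(u),I_2)$, and observe $y=0$. For $q_0,q_1\ge1$ and $v=u-u_*$, take
\[
\wt\eta(u)=\sqrt{1+(q_1-1)v^2}\,\left(\cos(v\sqrt{q_0-1}),\ \sin(v\sqrt{q_0-1})\right).
\]
Then $\ol\eta(u)=(1,v\sqrt{q_0-1})$, and the posteriors are Gaussian with precisions $q_0$ and $q_1$. Their means differ by $m=u_*(1/q_0-1/q_1)$. For $q_0\ne q_1$ and $u_*\to\infty$,
\[
\sigma^2\sim q_1^2m^2/q_0,\qquad\KL{\ol p}{\wt p}\sim q_1m^2/2,\qquad\KL{\wt p}{\ol p}\sim q_0m^2/2 .
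\]
Condition \eqref{eq:hess} holds on $\R$ when $a\le q_1/q_0\le b$. Letting $q_1/q_0$ approach $a$ shows that the upper bounds are sharp, and letting it approach $b$ does the same for the lower bounds.

(ii) The supremum in \eqref{eq:beta} is unchanged if we use only smooth paths with $aI\prec P(s)\prec bI$, defined on a neighbourhood of $[0,1]$. For such a path, put $g(s)=\int_1^sP(r)\nu\md r$ and, for $v\perp\nu$,
\[
F(s\nu+v)=\int_1^sg(r)^\top\nu\md r+g(s)^\top v+\tfrac12v^\top P(s)v .
\]
Then $\nabla^2F(s\nu)=P(s)$, and $F$ and $\nabla F$ vanish at $\nu$. On a convex neighbourhood of the segment $[0,\nu]$ we therefore have $aI\preceq\nabla^2F\preceq bI$ and $F(x)\ge a|x-\nu|^2/2$. Keep $F$ on a smaller convex neighbourhood $K$, and blend it into $a|x-\nu|^2/2$ outside $K$ with a smooth cutoff. The quadratic lower bound then holds on $\R^d$.

Take $\ol p\propto e^{-n|x|^2/2}$ and $\wt p\propto e^{-nF}$. As $n\to\infty$, $\delta$ decays exponentially and $M$ grows polynomially, so $R\to0$. Moreover
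\[
\frac{\sigma^2}n\to|\nabla F(0)|^2=\Big|\int_0^1P\nu\md s\Big|^2,\qquad
\frac{\KL{\ol p}{\wt p}}n\to F(0)=\int_0^1s\,\nu^\top P\nu\md s .
\]
Hence $\beta$ cannot be decreased.

To see that $\beta>b$, take $\nu=(1,0)$ and let $P(s)$ have diagonal entries $q$ and $a+b-q$ and off-diagonal entries $\sqrt{(q-a)(b-q)}$, where $q=b-\varepsilon f(s)$ and $f>0$. Its eigenvalues are $a$ and $b$. The numerator in \eqref{eq:beta} minus $b$ times the denominator is
\[
\varepsilon\Big\{(b-a)\Big(\int_0^1\sqrt f\md s\Big)^2-2b\int_0^1(1-s)f\md s\Big\}+o(\varepsilon).
\]
For $f(s)=(1-s+r)^{-2}$, the first integral equals $\ln(1+1/r)$ and the second is at most $\ln(1+1/r)$. The expression in braces is thus positive for small $r>0$.

(iii) Let $u\sim\pN(0,1)$, let $y|u\sim\pN(\wt\eta(u),1)$, and observe $y=0$. Take $\wt\eta(u)=2r\chi(|u|-r)$, where $\chi$ is a fixed smooth function that decreases from $1$ on $(-\infty,0]$ to $0$ on $[1,\infty)$. Then $u_*=0$ is a fixed point and $\ol p=\pN(0,1)$. The function $\Delta$ vanishes on $K=[-r,r]$, lies in $[0,2r^2]$, and equals $2r^2$ for $|u|\ge r+1$. As $r\to\infty$, $M$ grows polynomially, so $\sigma^2$ and $M\sqrt{\ol p(K^c)}$ tend to zero. But \eqref{eq:cgf} gives $\KL{\ol p}{\wt p}\ge2r^2+\ln\ol p(|u|\ge r+1)-o(1)\to\infty$.
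\end{proof}

\section{Proof of Proposition \ref{prop:field}}

\begin{proof}
We use Theorem~\ref{thm:coupling} one site at a time, which avoids any restriction on $d$. Constants $C$ depend only on $L$, and $\tau$ is large.

\medskip
\emph{Concentration.} Let $\hat u_i=\phi^{-1}(y_i)$, so that $|\hat u_i|\le2L^2$. We have
\[
\partial_iV_1(u)=(Qu)_i+\tau\{\phi(u_i)-y_i\}\phi'(u_i).
\]
The last term has the sign of $u_i-\hat u_i$ and modulus at least $\tau L^{-2}|u_i-\hat u_i|$. So $\nabla V_1(u_*)=0$ implies $\tau L^{-2}\|u_*-\hat u\|_\infty\le L(2L^2+\|u_*-\hat u\|_\infty)$, and $\|u_*-\hat u\|_\infty\le C/\tau$.

Write $\phi_i'$ and $\phi_i''$ for the derivatives at $u_{*i}$. Then $\ol p=\pN(u_*,\ol Q^{-1})$ with $\ol Q=Q+\tau\diag(\phi_i'^2)\succeq\tau L^{-2}I$. Under $\wt p$, integration by parts gives $\E\{(u_i-\hat u_i)^7\partial_iV_1\}=7\E(u_i-\hat u_i)^6$. At a site that attains $m=\max_i\|u_i-\hat u_i\|_{L^8(\wt p)}$, H\"older's inequality yields
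\[
\tau L^{-2}m^8\le7m^6+L(2L^2+m)m^7,
\]
so $m\le C\tau^{-1/2}$. In the coupling, the variables $\rho_i=|X_{0i}-\hat u_i|+|X_{1i}-\hat u_i|+1/\tau$ therefore satisfy $|Z_i|\le\rho_i$ and $\E\rho_i^8\le C\tau^{-4}$.

\medskip
\emph{The variance.} Let $v=u-u_*$ and $\Sigma=\ol Q^{-1}$. Since $|\phi(u_{*i})-y_i|\le C/\tau$, Taylor's formula gives
\[
\Delta=\sum_i\{c_iv_i^3+r_i(v_i)\},\qquad c_i=-\tfrac12\tau\phi_i'\phi_i'',\qquad|r_i'(t)|\le C(|t|+\tau|t|^3).
\]
By the Gaussian Poincar\'e inequality, $\Var_{\ol p}\sum_ir_i(v_i)\le\|\Sigma\|\sum_i\E r_i'(v_i)^2\le Cd\tau^{-2}$. A Neumann series shows that $\Sigma-\diag(\tau\phi_i'^2)^{-1}$ has absolute row sums at most $C\tau^{-2}$. Using $\Cov(v_i^3,v_j^3)=6\Sigma_{ij}^3+9\Sigma_{ii}\Sigma_{ij}\Sigma_{jj}$, and the Cauchy-Schwarz inequality for the cross term, we obtain
\begin{equation}\label{eq:sigmafield}
\sigma^2=\frac{15}{4\tau}\sum_i\frac{\phi_i''^2}{\phi_i'^4}+\mathcal{O}(d\tau^{-3/2}).
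\end{equation}

\medskip
\emph{The divergences.} Here $H=\ol Q$. On the segment from $X_0$ to $X_1$, the matrix $\nabla^2V_1-\ol Q$ is diagonal, and its entries
\[
\tau\left[\phi'(u_i)^2-\phi_i'^2+\{\phi(u_i)-y_i\}\phi''(u_i)\right]
\]
are at most $C\tau\rho_i$ in modulus. Let $J=\tau\sum_i\E(\rho_i^2Z_i^2)$, and note that $\tau\E|Z|^2\le L^2S$. Parts (b) and (a) of Theorem~\ref{thm:coupling} give
\[
\KL{\wt p}{\ol p}=S/2,\qquad
|\KL{\ol p}{\wt p}-S/2|\le C\tau\sum_i\E(\rho_iZ_i^2)\le C\sqrt{SJ}.
\]
Part (c) with the Cauchy-Schwarz inequality, and part (d) with the triangle inequality, give
\[
|\sigma-\sqrt S|\le\big\|\ol Q^{-1/2}(\xi-\ol QZ)\big\|_{L^2}\le C\sqrt J .
\]
Splitting each term of $J$ according to whether $\rho_i\le\tau^{-1/3}$,
\[
J\le\tau\sum_i\left(\tau^{-2/3}\E Z_i^2+\tau^{4/3}\E\rho_i^8\right)\le C\tau^{-2/3}(S+d/\tau).
\]
As $\sigma^2\le Cd/\tau$, it follows that $S\le Cd/\tau$ for large $\tau$. Both divergences are therefore $\sigma^2/2+\mathcal{O}(d\tau^{-4/3})$, and \eqref{eq:sigmafield} proves \eqref{eq:field}.

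\medskip
\emph{The second order formulas.} Since $\ol p$ has mean $u_*$, the expressions of Lindgren et al.\ (2024) are the two divergences between $\pN(u_*,\ol Q^{-1})$ and $\pN(u_*,(\ol Q-G)^{-1})$, where $G=\diag[\tau\{y_i-\phi(u_{*i})\}\phi_i'']$. Here $\|G\|\le C$, so the eigenvalues $\lambda_k$ of $\ol Q^{-1}G$ are $\mathcal{O}(1/\tau)$. Both expressions equal $\sum_k\{\lambda_k^2/4+\mathcal{O}(|\lambda_k|^3)\}=\mathcal{O}(d\tau^{-2})$.
\end{proof}

\end{document}
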